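\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\hc}{\mathcal H}
\newcommand{\nc}{\mathcal N}
\newcommand{\gc}{\mathcal G}
\newcommand{\jc}{\mathcal J}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\tK}{\widetilde K}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{\textbf{Exact constants in the weighted uniform consistency of kernel density estimators with general bandwidth matrices}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_{n,H}$ be the kernel estimator, with bandwidth matrix $H$, of a density $f$ on $\R^d$, and let $\psi$ be a possibly unbounded weight. Dony and Einmahl (2006) showed that the normalized weighted sup-norm of $f_{n,H}-\E f_{n,H}$ is bounded uniformly over an interval of scalar bandwidths. We find its exact first order behavior, in probability and almost surely, when $H$ runs through general sets of matrices. The constant is $\sqrt{2(1+D)}\,\|K\|_2\|\psi\sqrt f\|_\infty$, where $D$ is a similarity dimension of the set of bandwidths. In the classical range, $D=0$ for scalar and diagonal matrices, whereas rotations can raise $D$ to $d-1$. Neither continuity of $f$ nor compact support of the kernel is required. For kernels not vanishing at the origin we also characterize boundedness, down to bandwidths of volume $(\log n)/n$.
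\end{abstract}

\noindent\textbf{Keywords:} kernel density estimator, weighted sup-norm, bandwidth matrix, uniform in bandwidth, law of the logarithm.\smallskip\\
\textbf{AMS Subject Classifications:} 60F15, 62G07, 60B12.

\section{Introduction}

Consider independent observations $X,X_1,X_2,\ldots$ in $\R^d$ with law $P$ and Lebesgue density $f$. For a kernel $K$ and an invertible $d\times d$ matrix $H$, put
$$f_{n,H}(t)=\frac1{n|H|}\sum_{i=1}^nK_{t,H}(X_i),\qquad K_{t,H}(x)=K\big(H^{-1}(x-t)\big),$$
where $|H|=|\det H|$. A scalar bandwidth corresponds to $H=h^{1/d}I$. Given a weight $\psi$ on a set $B\subset\R^d$, we study the random part of the estimation error through
$$\Delta_n(H)=\sqrt{\frac{n|H|}{L_H}}\;\sup_{t\in B}\psi(t)\,|f_{n,H}(t)-\E f_{n,H}(t)|,\qquad L_H=\log\frac1{|H|}.$$
Its natural unit is $\sigma=\|K\|_2\esssup_B\psi\sqrt f\in(0,\infty]$.

For one deterministic sequence of scalar bandwidths and a bounded weight, almost sure convergence to $\sigma\sqrt2$ goes back to Stute \cite{St}, Einmahl and Mason \cite{EM00} and Gin\'e and Guillou \cite{GG}. Gin\'e, Koltchinskii and Zinn \cite{GKZ} treated unbounded weights with $\|\psi f^\beta\|_\infty<\infty$ for some $\beta<1/2$, under regularity assumptions on both $f$ and $\psi$. They found that $\sigma\sqrt2$ then competes with the largest of the values $\psi(X_i)$.

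Bandwidths chosen from the data call for results that are uniform in the bandwidth. Einmahl and Mason \cite{EM05} proved such bounds without weights, and Dony and Einmahl \cite{DE} proved them in the setting of \cite{GKZ}. Neither paper identifies a limit. Exact constants, uniformly over scalar bandwidths, were obtained by Varron \cite{Va} on compact sets where $f$ is continuous and positive; see Deheuvels and Ouadah \cite{DO} for convergence in probability. Recently Portier \cite{Po} gave finite sample bounds on the line which adapt to the local size of $f$ and hold for all bandwidths, with explicit but not asymptotically exact constants.

In several dimensions one usually selects the shape and the orientation of the window as well as its size. We therefore consider
$$\Delta_n=\sup_{H\in\hc_n}\Delta_n(H)$$
for general sets of matrices $\hc_n$. We determine the limits left unspecified in \cite{DE}, remove the regularity assumptions made there on $f$, and show that $\sigma\sqrt2$ is no longer the right constant when windows may rotate. That a maximum over a family of shapes is governed by an exponent of effective dimension is known for scan statistics in Gaussian noise; see Arias-Castro, Donoho and Huo \cite{ADH}.

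Below, $|x|$ is the Euclidean norm of a vector and $\|H\|$ the operator norm. The following assumptions are in force throughout.

\paragraph{Assumptions on the bandwidths.} The $\hc_n$ are nonempty Borel sets of invertible matrices. Set
$$a_n=\inf_{\hc_n}|H|,\quad b_n=\sup_{\hc_n}|H|,\quad\delta_n=\sup_{\hc_n}\|H\|,\quad \lambda_n(h)=\sqrt{nh\log(1/h)},\quad\lambda_n=\lambda_n(a_n).$$
We assume that $\delta_n\to0$ (and, harmlessly, $\delta_n\le1/10$), and that $a_n>0$ is regularly varying with index $-\alpha$, $0\le\alpha\le1$. If $\alpha=1$, we assume that $na_n/\log n$ is eventually nondecreasing. No other relation between the sets $\hc_n$ is required.

\paragraph{Assumptions on the kernel.} $K$ is a Borel function, possibly changing sign, and $\kappa=\sup|K|$.
\begin{itemize}
\item[(K.i)] $0<\|K\|_1<\infty$, and $|K(u)|\le C(1+|u|)^{-\gamma}$ for some $C,\gamma>0$.
\item[(K.ii)] The functions $K_{t,H}$, $t\in\R^d$, $H\in\bigcup_n\hc_n$, belong to a pointwise measurable class $\mathcal K$ of VC type with envelope $\kappa$.
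\end{itemize}
A class is of VC type with envelope $F$ if its members are dominated by $F$ and, for some $C,\nu$, all finitely supported probabilities $Q$ and $0<\ep<1$, it is covered by $C\ep^{-\nu}$ balls of $L_2(Q)$-radius $\ep\|F\|_{L_2(Q)}$. It is pointwise measurable if each member is the pointwise limit of a sequence from a fixed countable subclass. The Gaussian and Epanechnikov kernels satisfy both conditions for all matrices; see \cite{NP}.

\paragraph{Assumptions on the weight function.}
\begin{itemize}
\item[(W.i)] $B$ is open, $P(B)=1$, and $\psi:B\to(0,\infty)$ is continuous.
\item[(W.ii)] There are $C$ and $\ep_n\to0$ such that for large $n$, all $H\in\hc_n$ and all $t,x\in B$,
\begin{align*}
|\psi(t)-\psi(x)|\,|K_{t,H}(x)|^{1/2}&\le\ep_n\psi(x)&&\text{if }\psi(x)\le n^2,\\
\psi(t)\,|K_{t,H}(x)|&\le C\psi(x)^{3/2}&&\text{if }\psi(x)>n^2.
\end{align*}
\end{itemize}
If $K$ has compact support and $\delta_n=O(n^{-c})$ for some $c>0$, the two lines follow from conditions (W.iii) and (W.ii) of \cite{DE}, respectively. They also hold for the Gaussian kernel with $\psi(x)=e^{c|x|^2}$, provided $\delta_n^2\log n\to0$.

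\paragraph{Assumption on the density.} If $\alpha<1$, the density is arbitrary. If $\alpha=1$, we exclude thin spikes by assuming that for some $C$,
\begin{equation}
f(x)\le C(1+\psi(x))^C\,\PP\{\psi(X)>\psi(x)/2\}\quad\text{for almost all }x\in B.\tag{D}
\end{equation}
This holds under the conditions of \cite{DE} when $B=\R^d$: for large $\psi(x)$, integrate $f$ over the ball of radius $1/\psi(x)$ about $x$. An example at the end of the paper shows that (D) cannot be omitted.

\paragraph{The dimension of the bandwidth sets.} Call $H$ and $H'$ \emph{close} if $\|H^{-1}H'\|\le2$ and $\|H'^{-1}H\|\le2$. A set of matrices is \emph{separated} if no two distinct elements are close. Let $I_k=\{n:2^k\le n<2^{k+1}\}$ and $\hc_k^*=\bigcup_{n\in I_k}\hc_n$. Fix any maximal separated subsets $\nc_n\subset\hc_n$ and $\nc_k^*\subset\hc_k^*$; they are finite. Define $D_n\ge0$ and $D^*\in[0,\infty]$ by
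\begin{equation}\label{dim}
\sum_{H\in\nc_n}|H|^{D_n}=1,\qquad D^*=\inf\Big\{D>0:\ \sum_k\sum_{H\in\nc_k^*}|H|^D<\infty\Big\}.
\end{equation}
The first relation has the form of Moran's equation for a similarity dimension. We shall see that $D_n\le d-1+o(1)$.

\begin{theo}\label{T1}
If $\alpha=0$, assume that $a_n=O((\log n)^{-2})$ or that $\E\psi^2(X)<\infty$.
\begin{itemize}
\item[(i)] $\Delta_n$ is stochastically bounded if
\begin{equation}\label{weak}
\sigma<\infty\quad\text{and}\quad\limsup_{n\to\infty}n\PP\{\psi(X)>M\lambda_n\}<\infty\ \text{ for some }M>0.
\end{equation}
If $K(0)\ne0$, this condition is also necessary.
\item[(ii)] If $\sigma<\infty$, $na_n/\log n\to\infty$ and $n\PP\{\psi(X)>M\lambda_n\}\to0$ for every $M>0$, then
$$\Delta_n=\sigma\sqrt{2(1+D_n)}+o_\PP(1).$$
\item[(iii)] Let $\alpha<1$, $|K(0)|=\kappa$, and assume \eqref{weak}. Put $V_n(R)=\{Hu:|u|<R,\ H\in\hc_n,\ |H|\le Ra_n\}$, and suppose that for every $R>1$,
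\begin{equation}\label{sep}
\sup_{y\in\R^d}\,n\PP\{\psi(X)>\lambda_n/R,\ X\in y+V_n(R)\}\to0.
\end{equation}
Then
$$\Delta_n=\max\Big\{\sigma\sqrt{2(1+D_n)},\ \kappa\max_{i\le n}\frac{\psi(X_i)}{\lambda_n}\Big\}+o_\PP(1).$$
\end{itemize}
\end{theo}

\paragraph{Remark.} The hypotheses of \cite[Theorem 1.1]{DE} imply \eqref{weak}, so (i) contains that theorem. For scalar bandwidths $D_n\to0$, and \eqref{sep} is automatic: $V_n(R)$ has volume $O(a_n)$, while $f=O(\lambda_n^{-2})$ where $\psi>\lambda_n/R$. Thus (iii) makes the representation in \cite[Theorem 2.1]{GKZ} uniform in the bandwidth and extends it to arbitrary densities. For general matrices, \eqref{sep} prevents one thin window from catching two extreme observations.

\begin{theo}\label{T2}
Consider the condition
\begin{equation}\label{strong}
\sigma<\infty,\quad D^*<\infty,\quad\text{and}\quad\sum_n\PP\{\psi(X)>M\lambda_n\}<\infty\ \text{ for some }M>0.
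\end{equation}
\begin{itemize}
\item[(i)] Under \eqref{strong}, $\limsup_n\Delta_n$ is almost surely bounded by a finite constant. If $K(0)\ne0$ and \eqref{strong} fails, then $\limsup_n\Delta_n=\infty$ almost surely.
\item[(ii)] Assume \eqref{strong}. If $\alpha=1$, assume also that $na_n/\log n\to\infty$ and that the series converges for every $M>0$. Then
$$\limsup_{n\to\infty}\Delta_n=\sigma\sqrt{2(1+D^*)}\quad a.s.$$
\item[(iii)] If, in addition to the assumptions of (ii), $\log(1/b_n)/\log\log n\to\infty$, then almost surely
$$\liminf_{n\to\infty}\Delta_n=\sigma\sqrt{2\big(1+\liminf_n D_n\big)},\qquad\liminf_{n\to\infty}\inf_{H\in\hc_n}\Delta_n(H)\ge\sigma\sqrt2.$$
\end{itemize}
\end{theo}

\begin{cor}\label{C1}
Under the assumptions of Theorem \ref{T2}(iii), the following hold with probability one.
\begin{itemize}
\item[(a)] If the $\hc_n$ consist of diagonal matrices with positive diagonal entries, then
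$$\sup_{H\in\hc_n}\big|\Delta_n(H)-\sigma\sqrt2\big|\to0.$$
\item[(b)] If $\hc_n$ consists of all matrices, or all symmetric positive definite matrices, with $|H|\ge a_n$ and $\|H\|^d\le b_n$, and if $\log b_n/\log a_n\to r$, then
$$\Delta_n\to\sigma\sqrt{2\big(d-(d-1)r\big)}.$$
\end{itemize}
\end{cor}

\paragraph{Remark.} By (a), the limsup in \cite[Theorem 1.2]{DE} is a limit and equals $\sigma\sqrt2$. Moreover $\Delta_n(H_n)\to\sigma\sqrt2$ for every diagonal selector $H_n=H_n(X_1,\ldots,X_n)\in\hc_n$. By (b), this fails for full matrices when $d\ge2$ and $r<1$: a selector can exceed the classical constant by a factor as large as $\sqrt d$. If $H_n\in\hc_n$ depends on the location as well, Theorem \ref{T2}(ii) bounds the weighted deviation almost surely by
$$\big(\sigma\sqrt{2(1+D^*)}+o(1)\big)\sqrt{\log(1/a_n)/(na_n)}.$$

Two boundary cases with $\alpha=1$ are settled only as regards boundedness. We do not identify the constant when $na_n/\log n$ stays bounded, or when the tail conditions hold for some but not all $M$.

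\medskip
Theorem \ref{T1} is proved in Section 2, and Theorem \ref{T2} and its corollary in Section 3. As in \cite{GKZ,DE}, the upper bound separates small and large values of the weight. We truncate the observations rather than the locations, so that no regularity of $f$ is needed. The sharp constant comes from the scheme of \cite{EM00}: Bernstein's inequality on a finite net, and Talagrand's inequality for the remainder. In the lower bound, windows of different orientations overlap, so we combine a second moment argument with Poissonization over parallel slabs.

\section{Proof of Theorem 1.1}

The letters $c,C$ denote positive constants that do not depend on $n,k,t,H$ and may change from line to line. Write $S_n(g)=\sum_{i\le n}(g(X_i)-Pg)$, $\|g\|_P^2=Pg^2$, and
$$\tK_{t,H}=|H|^{-1/2}K_{t,H},\qquad g_{t,H}=\psi(t)\tK_{t,H},\qquad\text{so that}\quad\Delta_n(H)=\sup_{t\in B}\frac{|S_n(g_{t,H})|}{\sqrt{nL_H}}.$$
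Our suprema are taken over Borel sets of parameters, so they are measurable once the probability space is completed.

The \emph{level} of $H$ is the number $h=2^{-j}$ with $h/2<|H|\le h$, and $L$ always denotes $\log(1/h)$. We have $L_H/L\to1$ uniformly on $\hc_n$, and the levels occurring in $\hc_n$ satisfy $\sum_hh^\ep\le C_\ep b_n^\ep\to0$ for every $\ep>0$. The sequence $\lambda_n$ tends to infinity, is regularly varying with index $(1-\alpha)/2$, and satisfies $\lambda_m\le C\lambda_n$ for $m\le2n$. We begin with the geometry of the windows.

\begin{lem}\label{geo}
\begin{itemize}
\item[(a)] For any $H$, a separated set contains at most $C_R$ matrices $H'$ with $\|H^{-1}H'\|+\|H'^{-1}H\|\le R$.
\item[(b)] A separated set of matrices of level $h$ and norm at most $\delta$ has at most $C(\delta^d/h)^{d-1}$ elements.
\item[(c)] The set $\{\tK_{v,A}:v\in[0,1]^d,\ A\text{ close to }I\}$ is compact in $L_2(\R^d)$. Moreover,
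$$\int\tK_{t,H}\tK_{t+Hv,HA}=\int K\tK_{v,A}\to0\quad\text{as }|v|+\|A\|+\|A^{-1}\|\to\infty.$$
\end{itemize}
\end{lem}

\begin{proof}
Let $U=\{A:\|A\|,\|A^{-1}\|\le\sqrt2\}$. As $H$ runs through a separated set, the sets $HU$ are disjoint, and $HU$ has Lebesgue measure $c|H|^d$ in $\R^{d\times d}$. Closeness is invariant under left multiplication, so in (a) we may take $H=I$ and compare volumes.

The absolute determinant of a standard Gaussian matrix is distributed as a product $\chi_1\cdots\chi_d$ of independent chi variables, and $\E\chi_j^{-1}<\infty$ for $j\ge2$. Hence $\{G:\|G\|\le1,\ |G|\le y\}$ has Lebesgue measure at most $Cy$. In (b) the sets $HU$ lie in $\{\|G\|\le2\delta,\ |G|\le2^dh\}$, which has measure at most $C\delta^{d^2-d}h$. Dividing by $ch^d$ gives (b).

The maps $K\mapsto\tK_{v,A}$ are isometries of $L_2$, so for (c) we may assume that $K$ is continuous with compact support. Then $(v,A)\mapsto\tK_{v,A}$ is continuous, which gives compactness. Let $s_i$ be the singular values of $A$. The supports of $K$ and $\tK_{v,A}$ meet in a set of volume at most $C\prod_i\min(1,s_i)$. So the integral is at most $C\prod_i\min(s_i,s_i^{-1})^{1/2}$ in absolute value, and it vanishes if $|v|>C(1+\|A\|)$.
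\end{proof}

By (b), $\sum_{\nc_n}|H|^D\to0$ for $D>d-1$. Thus $D_n\le d-1+o(1)$.

The lower bound rests on the following version of the truncated second moment method.

\begin{lem}\label{second}
Given $\theta>0$ and $0<\ep<1$, there is $\xi>0$ such that the following holds for large $L$ and $x=\sqrt{2\theta L}$. Suppose that random variables $Z_1,\ldots,Z_N$ satisfy
$$\Big|\log\E\exp\Big(\sum_ic_iZ_i\Big)-\frac12\sum_ic_i^2\Big|\le\xi L$$
whenever all $|c_i|\le2x$ and at most two of the $c_i$ are nonzero. Then
$$\PP\{\max_iZ_i\ge(1-\ep)x\}\ge e^{-\ep L}\min(1,Ne^{-\theta L}).$$
\end{lem}

\begin{proof}
Take $0<\iota<\min(\ep,\ep/(3\theta))$, $\xi=\iota^2\theta/3$ and $W_i=e^{xZ_i-x^2/2}\one\{|Z_i-x|\le\iota x\}$. Bounding $\one\{\pm(Z_i-x)>\iota x\}$ by $\exp(\pm\iota x(Z_i-x)-\iota^2x^2)$, we get
$$\E W_i\ge e^{-\xi L}-2e^{\xi L-\iota^2x^2/2}\ge e^{-\xi L}/2.$$
Also $\E W_iW_j\le e^{\xi L}$ for $i\ne j$, and $\E W_i^2\le e^{(1+2\iota)\theta L+\xi L}$. By the Cauchy--Schwarz inequality,
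$$\PP\Big\{\sum_iW_i>0\Big\}\ge\tfrac18e^{-(3\xi+2\iota\theta)L}\min(1,Ne^{-\theta L}),$$
and $3\xi+2\iota\theta<\ep$.
\end{proof}

\begin{lem}\label{lower}
Let $0<\sigma'<\sigma\le\infty$ and $0<\theta<\theta'$. There are $\zeta,\delta,C>0$ with the following property. Let $\nc$ be a nonempty separated set of matrices of level $h$ and norm at most $\delta$, let $nh/L\ge C$, and put $m=\#\nc\cdot h^{\theta'-1}$. Then there is a finite set $\jc\subset B\times\nc$ on which $\|g_{t,H}\|_P\le C$ and such that
$$\PP\Big\{\max_\jc S_n(g_{t,H})\ge\sigma'\sqrt{2\theta nL}\Big\}\ge
\begin{cases}1-\exp(-h^{-\zeta})&\text{if }m\ge1,\\ \min(m,1/2)&\text{always.}\end{cases}$$
\end{lem}

\begin{proof}
Here $o(1)$ refers to $\delta\to0$ and $nh/L\to\infty$. Fix $\sigma''\in(\sigma',\sigma)$ and a compact set $\Omega\subset B$ of positive measure on which $c\le f\le C$ and $\|K\|_2\psi\sqrt f\ge\sigma''$. Choose $0<\tau\le1/(2d)$ with $3d\tau\le\theta'-\theta$, and $0<\ep\le\tau/2$ with $(1-2\ep)\sigma''\ge\sigma'$. Put $\omega=h^\tau$ and, for $t\in\Omega$,
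$$\phi_{t,H}=\frac{\tK_{t,H}}{\|K\|_2\sqrt{f(t)}},\qquad Z_{t,H}=\frac{S_n(\phi_{t,H})}{\sqrt n}.$$
It is enough to bound from below the probability that some $Z_{t,H}$ is at least $(1-2\ep)\sqrt{2\theta L}$.

\emph{Step 1: a nearly orthonormal family.} Translation is continuous in $L_1$, so uniformly in $\|H\|\le\delta$,
$$\int_\Omega\int|K(u)|\,|f(t+Hu)-f(t)|\,du\,dt=o(1).$$
Hence the inner integral is uniformly $o(1)$ on a set $\Omega_H\subset\Omega$ having at least half the measure of $\Omega$. Using $(\sqrt a-\sqrt b)^2\le|a-b|$, we get for $t\in\Omega_H$
\begin{equation}\label{good}
\big\|\phi_{t,H}\sqrt f-\tK_{t,H}/\|K\|_2\big\|_2=o(1),\qquad P|\phi_{t,H}|\le C\sqrt h,\qquad|\phi_{t,H}|\le C/\sqrt h.
\end{equation}
Let $R$ be a large constant. By Lemma \ref{geo}(a), we can keep a fixed proportion of $\nc$ so that $\|H^{-1}H'\|+\|H'^{-1}H\|>R$ for distinct retained matrices. For each retained $H$ take a maximal set $T_H\subset\Omega_H$ whose distinct points satisfy $|H^{-1}(t-t')|\ge R$. Comparison of volumes gives $c/h\le\#T_H\le C/h$.

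Let $\jc$ be the set of these pairs $(t,H)$. Then $c\#\nc/h\le\#\jc\le Ch^{-d}$, and $\|g_{t,H}\|_P\le C$ on $\jc$. By \eqref{good} and Lemma \ref{geo}(c), the Gram matrix of the $\phi_{t,H}$ in $L_2(P)$ is entrywise as close to the identity as we wish, if $R$ is large and $\delta$ is small.

If $\phi$ is a combination of two of these functions with coefficients $O(\sqrt L)$, then $\sup|\phi|/\sqrt n=o(1)$ and $(P\phi)^2=o(L)$. Taylor's formula gives $\log\E\exp(S_n(\phi)/\sqrt n)=P\phi^2/2+o(L)$. So, once $R$ is fixed large enough, Lemma \ref{second} applies, and the required probability is at least $\sqrt\omega\min(1,cm\omega^{-3d})$. If $m<\omega$, this exceeds $m$.

It remains to prove the bound $1-\exp(-h^{-\zeta})$ when $m\ge\omega$. In that case $\#\nc\cdot h^{\theta-1}\ge\omega^{-2d}$.

\emph{Step 2: parallel slabs.} Each $H\in\nc$ has a unit vector $e_H$ with $|H^Te_H|\le h^{1/d}\le\omega^2$. Cover the unit sphere by $C\omega^{-2(d-1)}$ balls of radius $\omega^2$. This yields one unit vector $e$ such that $|H^Te|\le2\omega^2$ for at least $c\omega^{2d-2}\#\nc$ retained matrices. From now on we use only these.

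Cut $\R^d$ into slabs of width $\omega$ orthogonal to $e$. At most $C/\omega$ of them meet $\Omega$. Each contains at most $C\omega/h$ points of a given $T_H$, because the ellipsoids $\{t+Hu:|u|<R/2\}$, $t\in T_H$, are disjoint, lie in a fixed bounded set, and have width $O(\omega^2)$ in direction $e$. It follows that at least $c/\omega$ slabs each contain the locations of at least
$$c\,\omega^{2d-1}\#\nc/h\ge h^{-\theta}$$
pairs. Enlarge each such slab by its two neighbors. Keeping a fixed proportion of them, we obtain at least $c/\omega$ disjoint enlarged slabs $V_l$ whose union $V$ satisfies $P(V)\le1/2$.

If $t$ lies in the middle third of $V_l$ and $t+Hu\notin V_l$, then $|u|\ge1/(2\omega)$. By (K.i) and \eqref{good}, $\phi_{t,H}\one_{V_l^c}$ is bounded by $C\omega^\gamma/\sqrt h$ and has second moment at most $C\omega^\gamma$. By Bernstein's inequality, outside an event of probability $Ch^{-d}\exp(-c\omega^{-\gamma})$, replacing $\phi_{t,H}$ by $\phi_{t,H}\one_{V_l}$ changes each of these $Z_{t,H}$ by at most $1$. The entries of the Gram matrix change by $o(1)$.

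\emph{Step 3: Poissonization.} Replace the sample by a Poisson process of intensity $nP$, keeping the same centering. The logarithmic Laplace transform in Step 1 becomes $nP(e^{\phi/\sqrt n}-1-\phi/\sqrt n)$, which has the same expansion. By Lemma \ref{second}, within each slab the maximum of the modified variables reaches $(1-\ep)\sqrt{2\theta L}$ with probability at least $\sqrt\omega$. The slabs are independent, so all of them fail with probability at most $\exp(-c/\sqrt\omega)$.

This event depends only on the points in $V$. Conditioning on the total number of points being $n$ therefore multiplies its probability by at most
$$\frac{\max_j\PP\{\mathrm{Poisson}(nP(V^c))=j\}}{\PP\{\mathrm{Poisson}(n)=n\}}\le C;$$
compare \cite[Lemma 2.1]{GMZ}. The lemma follows with any $\zeta<\tau\min(1/2,\gamma)$.
\end{proof}

Let $\ep>0$. By \eqref{dim} and $\sum_hh^\ep\to0$, for large $n$ some level $h$ contains at least $h^{\ep-D_n}$ elements of $\nc_n$. As $D_n$ is bounded, we can apply Lemma \ref{lower} with $\theta<\theta'\le1+D_n-\ep$ taken from a fixed fine grid. Thus, if $na_n/\log n\to\infty$, then for every $\sigma'<\sigma$ there is $\zeta>0$ such that for large $n$,
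\begin{equation}\label{LB}
\PP\big\{\Delta_n<\sigma'\sqrt{2(1+D_n)}\big\}\le\exp(-b_n^{-\zeta}).
\end{equation}

\medskip
\emph{For the upper bounds we assume \eqref{weak} and $\E\psi^2(X)<\infty$.} In Theorem \ref{T1} the second condition is either assumed or follows from \eqref{weak}, since
$$\E\psi^2(X)\le C+C\sum_k\lambda_{2^{k+1}}^2\PP\{\psi(X)>M\lambda_{2^k}\}\le C+C\sum_ka_{2^k}\log(1/a_{2^k}).$$
All functions are now regarded as functions on $B$. For $H\in\hc_n$, (W.ii) gives on $\{\psi\le n^2\}$
\begin{equation}\label{basic}
|g_{t,H}-\psi\tK_{t,H}|\le\ep_n\psi\,|H|^{-1/2}|K_{t,H}|^{1/2},\qquad|g_{t,H}|\le C\psi\,|H|^{-1/2}|K_{t,H}|^{1/2}.
\end{equation}
Since $\sigma<\infty$, the two right-hand sides have $L_2(P)$-norms at most $C\ep_n$ and $C$.

\begin{lem}\label{entropy}
For large $k$ and any Borel set $E\subset\{\psi\le4^k\}$, the functions $g_{t,H}\one_E$, with $t\in B$ and $H\in\hc_k^*$ of level $h$, belong to a pointwise measurable class of VC type with envelope $Ch^{-1/2}\psi\one_E$. The entropy constants do not depend on $k,h,E$.
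\end{lem}

\begin{proof}
Let $T(r,y)=y\min(r,1+|y|^{-1/2})$, with $T(r,0)=0$. This function is continuous and $|T(r,y)|\le|y|+|y|^{1/2}$. By (W.ii), $g_{t,H}=|H|^{-1/2}\psi\,T(\psi(t)/\psi,K_{t,H})$ on $E$. It is therefore enough to show that the bounded, pointwise measurable class $\{T(a/\psi,\phi):a>0,\ \phi\in\mathcal K\}$ is of VC type.

For $R\ge2$, the values $T(r,y)$ and $T(r\wedge R,y)$ differ only if $|y|^{1/2}\le2/R$, and then by at most $4/R$. On $[0,R]\times[-\kappa,\kappa]$, $T$ is Lipschitz in each variable with constant $\max(\kappa,R)$. The functions $(a/\psi)\wedge R$, $a>0$, are linearly ordered, so they have an $\ep$-net in $L_2(Q)$ with at most $2+R^2/\ep^2$ elements. Taking $R$ of order $1/\ep$ and using (K.ii), we get a covering number polynomial in $1/\ep$.
\end{proof}

We use two known inequalities. Let $\gc$ be a countable class of VC type with bounded envelope $F$, suppose $\|g\|_P\le s$ on $\gc$, and put $\ell=\log(e+\|F\|_P/s)$ and $\|S_N\|_\gc=\sup_\gc|S_N(g)|$. Then
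\begin{equation}\label{mom}
\E\|S_N\|_\gc\le C\big(s\sqrt{N\ell}+\|F\|_\infty\ell\big),
\end{equation}
with $C$ depending only on the entropy constants \cite[Corollary 5.1]{CCK}. For $y>0$ and $p>2$,
\begin{equation}\label{FN}
\PP\Big\{\max_{m\le N}\|S_m\|_\gc>2\E\|S_N\|_\gc+y\Big\}\le e^{-y^2/(3Ns^2)}+\min\Big(e^{-cy/\|F\|_\infty},\ \frac{C_pN\,PF^p}{y^p}\Big).
\end{equation}
Both bounds in \eqref{FN} are in Einmahl and Li \cite[Section 3]{EL}: the first is a form of Talagrand's inequality, and the second is their Fuk--Nagaev inequality. By dominated convergence, \eqref{mom} and \eqref{FN} give the same estimates, with $s$ doubled, for arbitrary subclasses of the classes in Lemma \ref{entropy}.

Fix $0<\eta\le1$ and $\rho>0$. For $H\in\hc_k^*$ of level $h$, put
$$\lambda=\lambda_{2^k},\qquad\Lambda=\lambda_{2^k}(h)\ge c\lambda,\qquad u=\eta\Lambda/L=\eta\sqrt{2^kh/L},$$
and split $g=g_{t,H}$ into
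$$g^{(1)}=g\one\{\psi\le u\},\qquad g^{(2)}=g\one\{u<\psi\le\rho\lambda\},\qquad g^{(3)}=g\one\{\psi>\max(u,\rho\lambda)\}.$$
For $n\in I_k$, define $\Delta_n^{(i)}$ like $\Delta_n$ with $g^{(i)}$ in place of $g$, and set $Y_k=\max_{n\in I_k}\Delta_n^{(2)}$. In the next three lemmas, constants without subscripts do not depend on $\eta,\rho,s,A,x$, although the meaning of ``large $k$'' may.

\begin{lem}\label{low}
(a) Let $\gc_{k,h}$ consist of $0$ and the $g_{t,H}^{(1)}$ with $H\in\hc_k^*$ of level $h$, and let $\mathcal D=\{g-g':g,g'\in\gc_{k,h},\ \|g-g'\|_P\le s\}$. For $s>0$, $A\ge1$ and large $k$,
$$\PP\Big\{\max_{m\le2^{k+1}}\|S_m\|_{\mathcal D}>CA(s+\eta)\sqrt{2^kL}\Big\}\le2h^A.$$
(b) Let $\theta>\theta'>1$ and let $\eta$ be small enough. For large $k$, all $H_0\in\hc_k^*$ and $2^k\le N\le2^{k+1}$,
$$\PP\Big\{\max_{m\le N}\sup_{t,H}\frac{|S_m(g^{(1)}_{t,H})|}{\sqrt{NL_H}}>\sigma\sqrt{2\theta}\Big\}\le|H_0|^{\theta'-1},$$
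where the supremum is over $t\in B$ and the $H\in\hc_k^*$ that are close to $H_0$.
\end{lem}

\begin{proof}
(a) The envelope satisfies $\|F\|_\infty\le C\eta\sqrt{2^k/L}$ and $\|F\|_P\le Ch^{-1/2}$. Hence $\ell\le L$ for large $k$, and \eqref{mom} and \eqref{FN} give the claim.

(b) At most $2d+1$ levels occur, all comparable to $|H_0|$. Fix one of them. We first show that, for each $s>0$, the functions in question have an $s$-net in $L_2(P)$ with at most $C_s/h$ elements.

Write $H=H_0A$ and $t=H_0(z+v)$, with $z\in\mathbb Z^d$ and $v\in[0,1]^d$. By Lemma \ref{geo}(c), the $\tK_{v,A}$ are approximated in $L_2(\R^d)$, to any given accuracy, by finitely many continuous compactly supported functions $\phi_l$. Put $\phi_{l,z}(x)=|H_0|^{-1/2}\phi_l(H_0^{-1}x-z)$. Because of \eqref{basic} and $\sigma<\infty$, we can arrange that for large $k$ each $g_{t,H}^{(1)}$ is within $s/4$ of some $\psi\phi_{l,z}\one\{\psi\le u\}$. The supports of the $\phi_{l,z}$ have bounded overlap, so
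$$\sum_{l,z}\|\psi\phi_{l,z}\|_P^2\le C_s\,h^{-1}\,\E\psi^2(X).$$
Thus all but $C_s/h$ of the approximating functions have norm at most $s/4$. Our class is therefore covered by $C_s/h$ balls of radius $s/2$, and we choose one of its members in each ball that meets it.

Each member satisfies $\|g\|_P\le\sigma+o(1)$ and $|g|\le C\eta\sqrt{N/L}$. For $\theta'<\theta''<\theta$, Bernstein's maximal inequality gives
$$\PP\Big\{\max_{m\le N}|S_m(g)|>\sigma\sqrt{2\theta''NL}\Big\}\le2\exp\Big(-\frac{\theta''L}{1+o(1)+C_\theta\eta}\Big).$$
Sum over the net, and bound the remainders by (a) with $A=\theta$. For small $s$ and $\eta$ this proves (b).
\end{proof}

If $\alpha<1$, there is $q>2$ such that $\lambda_m/\lambda_n\le C(m/n)^{1/q}$ for $m\le n$, by Potter's bounds. Apply \eqref{weak} at the index $m=\lfloor cr^qn\rfloor$, with $c$ so small that $M\lambda_m\le r\lambda_n$. This gives
\begin{equation}\label{tail}
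n\PP\{\psi(X)>r\lambda_n\}\le Cr^{-q},\qquad0<r\le1,
\end{equation}
the case $m=0$ being trivial. Fix $p>q$. Integration of \eqref{tail} yields
\begin{equation}\label{wk}
w_k(\rho):=2^k\lambda^{-p}\,\E\psi^p(X)\one\{\psi(X)\le\rho\lambda\}\le C\rho^{p-q},\qquad0<\rho\le1.
\end{equation}

\begin{lem}\label{mid}
If $\alpha<1$, $\rho\le1$ and $x>0$, then for large $k$,
$$\PP\{Y_k>C(\sqrt\rho+x)\}\le Cx^{-p}w_k(\rho).$$
\end{lem}

\begin{proof}
Fix a level $h$ and let $N=2^{k+1}$. Partition $\{u<\psi\le\rho\lambda\}$ into the sets $E_r=\{r\Lambda<\psi\le\min(2r\Lambda,\rho\lambda)\}$, where $r=2^i\eta/L$, $i\ge0$, and $r\le C\rho$. By \eqref{tail}, $NP(E_r)\le Cr^{-q}$. The functions $g_{t,H}\one_{E_r}$ have envelope $Cr\sqrt{NL}\,\one_{E_r}$. Use \eqref{mom} with $s=C(1+r\sqrt L)$, so that $\ell\le C\log(e+1/r)$. Summing over $r$, we find that
$$\frac{\E\sup_{t,H}|S_N(g^{(2)}_{t,H})|}{\sqrt{NL}}\le C\sum_r(L^{-1/2}+r)\log(e+1/r)\le\frac{C_\eta(\log L)^2}{\sqrt L}+C\sqrt\rho.$$

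Next put $w=(\lambda/\Lambda)^pw_k(\rho)$, and apply \eqref{FN} to the $g^{(2)}_{t,H}$ with $y=x\sqrt{NL}$. The polynomial term is at most $Cx^{-p}w$. Since $\psi^2\le u^{2-p}\psi^p$ on $\{\psi>u\}$, we may take $s^2=C\min(1,\eta^{2-p}L^{p-1}w)$. The Gaussian term is then at most
$$C\big(s^2/(x^2L)\big)^p\le C_{\eta,x}\,w/L,$$
which is below $x^{-p}w$ for large $k$. Finally, $\Lambda$ grows geometrically along the levels, so $\sum_h(\lambda/\Lambda)^p\le C$.
\end{proof}

For $\alpha=1$ the bound \eqref{tail} is not available, and we use (D) instead.

\begin{lem}\label{end}
Let $\alpha=1$ and $n\PP\{\psi(X)>\rho\lambda_n\}=O(1)$. This condition alone implies $\sigma<\infty$. Almost surely, $\limsup_kY_k$ is bounded by a finite constant, and it is at most $C\rho$ if $na_n/\log n\to\infty$.
\end{lem}

\begin{proof}
Here $\lambda_n$ is slowly varying, and $\lambda_m/\log m\le C\lambda_n/\log n$ for $2\le m\le n$. Let $\tau_n=c_0\log n/(\rho\lambda_n)$ with a small constant $c_0\le1/2$. We claim that
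$$\Gamma(v):=\sup_{n\ge2}\ \big\|\psi^2fe^{\tau_n\psi}\one\{v<\psi\le\rho\lambda_n\}\big\|_{L_\infty(B)}$$
is bounded and tends to $0$ as $v\to\infty$. In particular $\sigma<\infty$.

Bounded values of $\psi$ are handled by (D) and the boundedness of $\tau_n$. If $y=\psi(x)\le\rho\lambda_n$ is large, let $m\ge2$ be minimal with $3\rho\lambda_m\ge y$. Then $m$ is large, $m\le n$, $\rho\lambda_m\le y/2$ and $y=m^{o(1)}$. So (D) gives $y^2f(x)\le m^{-1+o(1)}$, while $\tau_ny\le3c_0C\log m\le\frac12\log m$. This proves the claim.

Now let $n=2^k$. Only levels with $u<\rho\lambda$ contribute to $Y_k$, and for them $L\sim\log n$. Fix such a level and consider the functions
$$\phi=\pm b\,(g^{(2)}_{t,H}-Pg^{(2)}_{t,H}),\qquad b=c_1\rho^{-1}\sqrt{L/n}.$$
For small $c_1$, the envelope from Lemma \ref{entropy} satisfies $bF\le\tau_n\psi\le\frac12\log n$ on its support. So the $\phi$ form a class of VC type with envelope $\log n$. By \eqref{basic} and $e^z\le1+z+z^2e^{|z|}$,
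$$\log Pe^\phi\le\Theta:=C\,\Gamma(u)L/(\rho^2n).$$
We show that for $m\in I_k$,
\begin{equation}\label{ghost}
\PP\Big\{\sup_\phi\sum_{i\le m}\phi(X_i)>m\Theta+C\log n\Big\}\le n^{-3},
\end{equation}
using a large auxiliary sample, as in Devroye \cite{De}.

Let $Q$ be the empirical measure of $n^{14}$ independent copies of $X$. By \eqref{mom} and Markov's inequality, $\sup_\phi|Qe^\phi-Pe^\phi|\le1/n$ outside an event of probability $n^{-4}$. An $n^{-8}$-net in $L_2(Q)$ is a $1/n$-net for the maximum over the auxiliary points, and there is one with at most $n^C$ elements.

Draw $m$ of the auxiliary points with replacement. Off the exceptional event, $(Qe^\phi)^m\le e^{m\Theta+2}$. Chernoff's bound and a union bound over the net show that, for the drawn points, the event in \eqref{ghost} has probability at most $2n^{-4}$. The drawn indices are distinct with probability at least $1/2$, and given this the points form an i.i.d.\ sample from $P$. This proves \eqref{ghost}.

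Sum \eqref{ghost} over $m$, the $O(k)$ levels, and $k$. By the Borel--Cantelli lemma, eventually $Y_k\le C\rho+C\rho^{-1}\max_h\Gamma(u)$. It remains to note that $u\ge c\eta\sqrt{na_n/\log n}$.
\end{proof}

We turn to $g^{(3)}$, for a value of $\rho$ as in Lemma \ref{mid} or Lemma \ref{end}. On $\{\rho\lambda<\psi\le n^2\}$ use \eqref{basic} and the Cauchy--Schwarz inequality. On $\{\psi>n^2\}$, (W.ii) gives $|g_{t,H}|\le C|H|^{-1/2}\psi^2/n$. Hence, uniformly in $t\in B$ and $H\in\hc_n$,
\begin{equation}\label{center}
\frac{nP|g_{t,H}^{(3)}|}{\sqrt{nL_H}}\le C\sqrt{\frac{n\PP\{\psi(X)>\rho\lambda\}}{L_H}}+\frac C{\lambda_n}\to0.
\end{equation}
Call $X_i$, $i\le n$, \emph{large} if $\psi(X_i)>\rho\lambda$. The number of large observations is $O_\PP(1)$. Also $\max_{i\le n}\psi(X_i)=O_\PP(\lambda_n)$, as one sees by applying \eqref{weak} at the index $Rn$ with $R$ large. So \eqref{basic} and \eqref{center} give, uniformly in $t$ and $H$,
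\begin{equation}\label{big}
\frac{S_n(g^{(3)}_{t,H})}{\sqrt{nL_H}}=\sum_{X_i\text{ large}}\frac{\psi(X_i)K_{t,H}(X_i)}{\lambda_n(|H|)}\one\{\psi(X_i)>u\}+o_\PP(1).
\end{equation}

\paragraph{Sufficiency in (i), and part (ii).} Write $\sigma_n=\sigma\sqrt{2(1+D_n)}$. Every $H\in\hc_n$ is close to an element of $\nc_n$, and $\sum_{\nc_n}|H_0|^{D_n+\ep}\le b_n^\ep$. Apply Lemma \ref{low}(b) with $N=n$ and with $\theta,\theta'$ from a finite grid. For each $x>0$ and all small $\eta$ we obtain
\begin{equation}\label{UB}
\PP\{\Delta_n^{(1)}>\sigma_n+x\}\to0.
\end{equation}
Take $\rho=1$ if $\alpha<1$, and $\rho=M$ if $\alpha=1$. Then $\Delta_n^{(2)}=O_\PP(1)$ by \eqref{wk} and Lemmas \ref{mid} and \ref{end}, and $\Delta_n^{(3)}=O_\PP(1)$ by \eqref{big}. This proves sufficiency in (i).

In (ii), $\rho$ may be arbitrarily small, which makes $\Delta_n^{(2)}$ as small as we wish in probability. With probability tending to one there is no large observation, so $\Delta_n^{(3)}=o_\PP(1)$. Together with \eqref{UB} and \eqref{LB}, this proves (ii).

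\paragraph{Part (iii).} Let $J_n=\kappa\max_{i\le n}\psi(X_i)/\lambda_n$ and fix $x>0$. We choose $\eta$, $\rho$, $R$ and $r$ in this order, so that each of the following statements holds with probability at least $1-x$ for large $n$.

First, $\Delta_n^{(1)}\le\sigma_n+x$ and $\Delta_n^{(2)}\le x$, if $\eta$ and $\rho$ are small.

Second, if $R$ is large, the terms in \eqref{big} with $|H|>Ra_n$ or $|H^{-1}(X_i-t)|\ge R$ have absolute sum at most $x$, for all $t,H$. This uses (K.i) and $\lambda_n(Ra_n)\sim\sqrt R\lambda_n$. By \eqref{sep}, the expected number of pairs of large observations with difference in $V_n(2R)$ tends to zero. So at most one other term remains for each $(t,H)$, and $\Delta_n^{(3)}\le J_n+2x$.

Third, if $r$ is small, the left side of \eqref{big} is at most $x$ in absolute value whenever $\psi(t)\le r\lambda_n(|H|)$. Indeed, each large observation contributes at most $\kappa r$, and \eqref{center} controls the centering.

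Fourth, $|S_n(g_{t,H}^{(1)})|\le x\sqrt{nL_H}$ whenever $\psi(t)>r\lambda_n(|H|)$. For such pairs $u\le\psi(t)/2$ when $n$ is large. Hence $|g_{t,H}|\le2|g_{t,H}-\psi\tK_{t,H}|$ on $\{\psi\le u\}$, and $\|g_{t,H}^{(1)}\|_P\le C\ep_n$. Now apply Lemma \ref{low}(a) with $A=1$ and $s=\eta$, and sum over the levels.

These four statements give $\Delta_n\le\max(\sigma_n,J_n)+4x$. For the reverse inequality, \eqref{LB} lets us assume that $J_n>\sigma$. Take for $t$ the observation maximizing $\psi$, and take $H\in\hc_n$ with $|H|\sim a_n$. If $\rho$ and $r$ are small, this observation is large and $\psi(t)>\max(u,r\lambda_n(|H|))$. Its own term in \eqref{big} has absolute value $(1+o(1))J_n$. The first, second and fourth statements then give $\Delta_n\ge J_n-3x-o_\PP(1)$.

\paragraph{Necessity in (i).} Let $K(0)\ne0$. Choose $H_n\in\hc_n$ with $|H_n|\le2a_n$ and put $G_t=\psi(t)K_{t,H_n}$, so that $\sup_t|S_n(G_t)|\le2\lambda_n\Delta_n$. The set $\{|K_{t,H_n}|>|K(0)|/2\}$ has Lebesgue measure $O(a_n)$, so its $P$-measure is at most $1/2$ for all $t$ when $n$ is large. Let $X'$ be an independent copy of $X$. Taking $t=X$, we see that
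\begin{equation}\label{pi}
\pi_n(y):=\PP\Big\{\sup_t|G_t(X)-G_t(X')|>y\Big\}\ge\tfrac12\PP\{\psi(X)>2y/|K(0)|\}.
\end{equation}
By symmetrization and L\'evy's inequality,
$$1-(1-\pi_n(4M\lambda_n))^n\le4\PP\{\Delta_n>M\}.$$
Stochastic boundedness therefore implies the tail condition in \eqref{weak}. Finiteness of $\sigma$ follows from \eqref{LB} if $\alpha<1$, and from Lemma \ref{end} if $\alpha=1$.\qed

\section{Proof of Theorem 1.2}

\paragraph{Upper bounds.} Assume \eqref{strong}. Since $\lambda_n^2\le n$, we have $\E\psi^2(X)<\infty$. Recall that $\lambda_m\le C\lambda_n$ for $m\le2n$, and put $\rho=CM$. Then $n\PP\{\psi(X)>\rho\lambda_n\}\to0$, so the estimates of Section 2 apply. If $\alpha<1$, regular variation shows that the series in \eqref{strong} converges for every $M$. Thus $\rho$ can be taken arbitrarily small if $\alpha<1$, and in all cases covered by (ii).

By the Borel--Cantelli lemma, almost surely there is no large observation for all large $n$. So $\Delta_n^{(3)}\to0$ almost surely, by \eqref{center}.

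For $\alpha<1$, let $k(y)$ be the least $k$ with $\lambda_{2^k}\ge y$. Potter's bounds and $p>q$ give
$$\sum_kw_k(1)\le\E\Big[\psi^p(X)\sum_{k\ge k(\psi(X))}2^k\lambda_{2^k}^{-p}\Big]\le C\,\E2^{k(\psi(X))}\le C+C\sum_k2^k\PP\{\psi(X)>\lambda_{2^k}\}<\infty.$$
Lemma \ref{mid} now yields $\limsup_kY_k\le C\sqrt\rho$ almost surely. For $\alpha=1$ we use Lemma \ref{end}. The function $g-g^{(1)}$ does not depend on $\rho$. Hence, under the assumptions of (ii), for every $\eta$,
\begin{equation}\label{rest}
\sup_{t\in B,\,H\in\hc_n}|S_n(g_{t,H}-g_{t,H}^{(1)})|\big/\sqrt{nL_H}\to0\quad a.s.
\end{equation}
Under \eqref{strong} alone, the limsup of this expression is bounded by a finite constant.

Let $\theta>\theta'>1+D^*$ and fix an integer $r$. Cut $I_k$ into $2^r$ intervals of equal length. Apply Lemma \ref{low}(b) to each $H_0\in\nc_k^*$, with $N$ the right endpoint of each interval. The probabilities are summable by \eqref{dim}, so for small $\eta$,
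$$\limsup_n\Delta_n^{(1)}\le\sigma\sqrt{2\theta(1+2^{-r})}\quad a.s.$$
This proves sufficiency in (i) and the upper bound in (ii).

\paragraph{Lower bound for the limsup.} Suppose that $na_n/\log n\to\infty$. We show, without any tail condition, that $\limsup_n\Delta_n\ge\sigma\sqrt{2(1+D^*)}$ almost surely. If $D^*=0$, this follows from \eqref{LB}.

Otherwise let $0<D<D^*$, $0<\theta<\theta'<1+D$ and $0<\sigma'<\sigma$. Write $\nc_k^*(h)$ for the elements of $\nc_k^*$ of level $h$. We have $\sum_k\sum_h\#\nc_k^*(h)h^D=\infty$, while $\sum_hh^{1+D-\theta'}\le1$ for large $k$. So there are levels $h_k$ with
$$\sum_k\#\nc_k^*(h_k)\,h_k^{\theta'-1}=\infty.$$
For $H\in\nc_k^*(h_k)$ choose $n(H)\in I_k$ with $H\in\hc_{n(H)}$. Fix $r\ge2$. One of the $2^r$ subintervals of $I_k$, with left endpoint $N_k$ say, contains $n(H)$ for at least a fraction $2^{-r}$ of these matrices. Keep only those, and restrict $k$ to a residue class modulo $r$ along which the series still diverges.

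Apply Lemma \ref{lower} to the retained matrices and to the observations with indices in $(2^{k+1-r},N_k]$. Call the resulting event $E_k$. These index sets are disjoint and $\sum_k\PP(E_k)=\infty$, so almost surely infinitely many $E_k$ occur.

Given $k_1<k_2$, let $k$ be the last index in $[k_1,k_2]$ for which $E_k$ occurs, and let $(t,H)$ be the first pair, in a fixed ordering, that witnesses it. The event that a given triple $(k,t,H)$ is selected is independent of the observations with indices $i\le2^{k+1-r}$ or $N_k<i\le n(H)$. Since $\|g_{t,H}\|_P\le C$, Chebyshev's inequality shows that these observations change $S_{n(H)}(g_{t,H})$ by at most $2^{k/2}L^{1/4}$, with conditional probability at least $1-CL^{-1/2}$. There are at most $3\cdot2^{-r}n(H)$ of them, so on that event
$$\Delta_{n(H)}\ge\sigma'\sqrt{2\theta(1-3\cdot2^{-r})}-o(1).$$
Letting $k_2\to\infty$ and then $k_1\to\infty$, we conclude that $\limsup_n\Delta_n\ge\sigma'\sqrt{2\theta(1-3\cdot2^{-r})}$ almost surely. The parameters were arbitrary, and (ii) is proved.

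\paragraph{Necessity in (i).} If $D^*=\infty$, the preceding argument gives $\limsup_n\Delta_n=\infty$ even when $na_n/\log n$ is bounded. Indeed, for $D>d-1$ the levels $h\le2^{-k/2}$ contribute a convergent series by Lemma \ref{geo}(b), so they may be discarded.

Suppose next that the series in \eqref{strong} diverges for every $M$. Replacing $X_n$ by an independent copy shows that
$$\PP\{\Delta_n>M\mid X_1,\ldots,X_{n-1}\}\ge\tfrac12\pi_n(4M\lambda_n).$$
By \eqref{pi} and the conditional Borel--Cantelli lemma, $\Delta_n>M$ infinitely often almost surely, for every $M$.

Finally, let $\sigma=\infty$. If $\alpha<1$, use \eqref{LB}. If $\alpha=1$, the series diverges for every $M$, by the first assertion of Lemma \ref{end}.

\paragraph{Part (iii).} The bounds \eqref{LB} are now summable in $n$, which gives the lower bound for $\liminf_n\Delta_n$. The upper bound follows from Theorem \ref{T1}(ii) by passing to a subsequence.

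For the last assertion fix $s>0$. By Lemma \ref{geo}(b) and (c), the matrices of level $h$ in $\hc_n$ have a subset $\mathcal M_{n,h}$ of size at most $C_sh^{1-d}$ with the following property: for each such $H$ there is $H'\in\mathcal M_{n,h}$ with $\|\tK_{t,H}-\tK_{t,H'}\|_2\le s$. This norm does not depend on $t$.

Apply Lemma \ref{lower} to each singleton $\{H'\}$, with $\theta<\theta'=1$. The total probability of failure is at most $C_s\sum_hh^{1-d}\exp(-h^{-\zeta})$, which is summable in $n$. Hence
$$\liminf_n\ \min_h\min_{H'\in\mathcal M_{n,h}}\Delta_n(H')\ge\sigma\sqrt2\quad a.s.$$
By \eqref{basic}, $\|g_{t,H}^{(1)}-g_{t,H'}^{(1)}\|_P\le Cs$ for large $n$. Use Lemma \ref{low}(a) with $A=1$; the probabilities are summable because $\sum_k\max_{n\in I_k}b_n<\infty$. Together with \eqref{rest}, this shows that almost surely $|\Delta_n(H)-\Delta_n(H')|\le C(s+\eta)+o(1)$, uniformly in $H$. Let $s,\eta\to0$.\qed

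\begin{proof}[Proof of Corollary \ref{C1}]
By the assumption on $b_n$, we have $\sum_k\sum_hh^\ep<\infty$ for every $\ep>0$, the inner sum being over the levels in $\hc_k^*$.

(a) The diagonal entries of a matrix of level $h$ lie in $[h/2,1]$, and two matrices whose corresponding entries lie in the same dyadic intervals are close. So $\#\nc_k^*(h)\le CL^d$ and $D^*=0$. Now apply parts (ii) and (iii) of Theorem \ref{T2}.

(b) Every level in $\hc_k^*$ satisfies $\max_{n\in I_k}b_n\le h^{r-o(1)}$. Lemma \ref{geo}(b) gives $\#\nc_k^*(h)\le h^{-(d-1)(1-r)-o(1)}$, and so $D^*\le(d-1)(1-r)$.

Conversely, put $y=a_n/b_n$ and $H_e=b_n^{1/d}(I-(1-y)ee^T)$ for unit vectors $e$. These matrices belong to $\hc_n$. Testing on unit vectors orthogonal to $e'$ gives $\|H_e^{-1}H_{e'}\|\ge y^{-1}\sin\angle(e,e')$. Thus the $H_e$ contain a separated set of size at least $cy^{1-d}$, and $\#\nc_n\ge cy^{1-d}$ by maximality and Lemma \ref{geo}(a). Since $1\ge\#\nc_n\cdot a_n^{D_n}$, we get $\liminf_nD_n\ge(d-1)(1-r)$. Theorem \ref{T2} completes the proof.
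\end{proof}

\paragraph{Remark.} Both theorems fail for $\alpha=1$ without (D). Take $B=\R$, $K=\one_{[-1/2,1/2)}$, $\psi(x)=1+|x|$, the single bandwidth $a_n=(\log n)^3/n$, and
$$f=c\sum_{j\ge1}j^{-4}\,\one_{[j,\ j+\exp(-j^{3/5})]}.$$
Then $\psi f^{1/4}$ is bounded, $D^*=0$, $\lambda_n\sim(\log n)^2$, and the series in \eqref{strong} converges for every $M$. For $j=\lfloor(\log n)^{3/2}\rfloor$, the $j$th interval contains $n^{1-o(1)}$ disjoint windows, each with expected count $\mu\asymp(\log n)^{-3}$. Each window receives at least $m=\lfloor\log n/(8\log\log n)\rfloor$ observations with probability at least $(\mu/m)^m/2=n^{-1/2-o(1)}$.

For multinomial counts, the probability that all are below $m$ is at most the product of the individual probabilities \cite{Ma}. So with probability tending to one some window receives at least $m$ observations, and then $\Delta_n\ge j(m-\mu)/\lambda_n\to\infty$.

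\end{document}
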